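# An elementary proof of oracle-type local recovery guarantees in compressed sensing

Claude

*Autonomous unpublished manuscript*

## Abstract

Adcock, Boyer and Brugiapaglia showed that, under a coherence condition, $\ell^1$ minimization recovers a signal with random signs from essentially as few block-structured measurements as a least-squares estimator that knows the support. We give a short, self-contained proof. A single estimate yields all five of their recovery theorems, including stability and robustness, with smaller constants in the number of measurements. Beyond linear algebra and calculus, the proof uses only the inequalities of Jensen and Markov. It needs neither Talagrand's inequality nor the matrix Bernstein inequality, on which the original argument rests.

## 1 Introduction

### 1.1 Motivations

Many acquisition devices collect measurements in groups, such as lines of the Fourier domain in magnetic resonance imaging. Compressed Sensing (CS) models this by a sensing matrix $A$ made of $m$ independent random blocks. The number of blocks needed to recover $x\in\mathbb C^n$ then depends on the position of its support $S$, as well as on its size $s$.

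A natural benchmark is least squares restricted to $S$. This *oracle* succeeds with probability $1-\varepsilon$ once $m\gtrsim\Lambda\ln(s/\varepsilon)$, where $\Lambda$ bounds the squared norm of a block restricted to $S$. Adcock, Boyer and Brugiapaglia [ABB21] proved that, for signals with random signs, Basis Pursuit nearly matches the oracle. Their sharpest sufficient condition is

$$
m\gtrsim\Lambda\ln(n/\varepsilon),\qquad\text{provided that}\quad \Lambda\gtrsim\Gamma\ln(n/\varepsilon), \tag{1}
$$

where $\Gamma$ is the global coherence. With no assumption on $\Gamma$, they obtain

$$
m\gtrsim\Theta\ln^2(n/\varepsilon) \tag{2}
$$

for a larger local coherence $\Theta$. Our aim is to reach (1), (2) and their variants by one elementary argument.

### 1.2 Comparison with existing results

The standard route to recovery under random signs combines the criterion of Fuchs [Fuc04] with Hoeffding's inequality; see [CR07, Tro08] and [FR13, Chapter 12]. It reduces the problem to a lower bound on $A_S^*A_S$ and an upper bound on $\|A_S^*Ae_j\|_2$ for $j\notin S$. Like [ABB21], we follow this route. The simplification lies in how the two bounds are obtained and combined.

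In [ABB21], the first bound comes from the matrix Bernstein inequality, whose standard proof uses Lieb's concavity theorem. The second comes from a vector Bernstein inequality, which is deduced from Talagrand's inequality for empirical processes. It is proved once for (1) and once for (2). A third version uses only matrix concentration, but it costs a logarithm and does not reach (1). The parameters are tuned separately in each case, and noise is handled through a theorem on inexact dual certificates [FR13, Theorem 4.33].

Related work treats deterministic signs under different coherence conditions [BBW19], or random supports [Rue22]. We know of no other proof of (1) for a fixed support and general independent blocks.

### 1.3 Contributions

We prove one recovery theorem, with all parameters fixed from the start. There are three simplifications.

1. **One off-support estimate serves every regime.** We introduce a cross-coherence $\Xi$ that is controlled by each set of hypotheses in [ABB21]. The estimate follows by shifting a Gaussian integral and applying Jensen's inequality. No empirical process appears, and the summands need not be centered.
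2. **The on-support estimate takes one differentiation.** Only the smallest eigenvalue matters. A two-sided linear bound on the trace exponential lets us replace the random summands by fixed multiples of their means, one at a time. Neither Lieb's theorem nor the Golden–Thompson inequality is used.
3. **Exact, stable and robust recovery are proved together**, from one identity for the error vector.

The tools have precedents. The Gaussian shift, including the Taylor bound that accompanies it, is the PAC-Bayesian computation of Catoni and Giulini [CG18] for mean estimation, adapted here to non-identically distributed summands. The on-support estimate is a case of Tropp's matrix Chernoff bound [Tro12]. Our proof of it uses the trace exponential of Ahlswede and Winter [AW02], with a deterministic correction in the exponent as in [Oli10, Tro12]. Its derivative bound is an infinitesimal form of the mean value trace inequality of [MJC+14]. The error analysis specializes the argument behind [FR13, Theorem 4.33]. None of these results is assumed below.

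### 1.4 Organization of the paper

Section 2 fixes the model. Section 3 states the theorem and its consequences, and Section 4 concludes. Appendix A derives the results from three lemmas, which are proved in Appendix B.

## 2 Setting

The model is that of [ABB21, Section 2]. The only additional quantity is $\Xi$.

### 2.1 Notation

Fix $S\subseteq\{1,\dots,n\}$ with $|S|=s\ge1$, and let $S^c$ be its complement. We write $x_S$ for the restriction of a vector to $S$, and $M_S$ for the submatrix of $M$ with columns in $S$. The canonical basis is $(e_j)$, and $\preceq$ is the semidefinite order. The norms $\|M\|_{2\to2}$ and $\|M\|_{\infty\to\infty}$ are the spectral norm and the largest $\ell^1$ norm of a row. For injective $M$, we set $M^\dagger=(M^*M)^{-1}M^*$.

### 2.2 Recovery techniques

Given $\eta\ge0$ and data $y$ with $\|y-Ax\|_2\le\eta$, we solve

$$
\min_{z\in\mathbb C^n}\|z\|_1\quad\text{subject to}\quad\|y-Az\|_2\le\eta. \tag{qBP}
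$$

The case $\eta=0$ is Basis Pursuit (BP).

### 2.3 Sampling strategy

Let $B_1,\dots,B_m$ be independent random complex matrices with $n$ columns. Their laws and their numbers of rows may differ. We stack them and assume isotropy:

$$
A=\frac1{\sqrt m}\begin{pmatrix}B_1\\ \vdots\\ B_m\end{pmatrix},
\qquad
\mathbb E(A^*A)=\frac1m\sum_{\ell=1}^m\mathbb E(B_\ell^*B_\ell)=\mathrm{Id}. \tag{3}
$$

### 2.4 Assumptions

**Assumption 2.1.** The signs $\sigma=(x_i/|x_i|)_{i\in S}$ are independent of one another and of $A$. They are uniform on $\{-1,1\}$ (Rademacher) or on the unit circle (Steinhaus).

**Definition 2.2.** Let $\Lambda=\Lambda(S)$, $\Theta$, $\Gamma$ and $\Xi$ be the smallest elements of $[0,\infty]$ such that, almost surely and for every $\ell$,

$$
\begin{aligned}
\|B_{\ell,S}\|_{2\to2}^2&\le\Lambda, &
\|B_\ell e_j\|_2^2&\le\Gamma\quad(1\le j\le n),\\
\|B_\ell^*B_{\ell,S}\|_{\infty\to\infty}&\le\Theta, &\qquad
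\|B_{\ell,S}^*B_\ell e_j\|_2&\le\Xi\quad(j\in S^c).
\end{aligned}
$$

When $s<n$, set $\Lambda_+=\max_{j\in S^c}\Lambda(S\cup\{j\})$.

The definition immediately gives $\Xi\le\sqrt{\Lambda\Gamma}$.

## 3 Main results

We first state a single sufficient condition on $m$, and then specialize it to the conditions of [ABB21]. Throughout, $0<\varepsilon<1$ and

$$
L=\ln(3n/\varepsilon)>1.
$$

### 3.1 Stable and robust recovery

**Theorem 3.1.** *Let $A$ be as in (3), and let $x\in\mathbb C^n$ satisfy Assumption 2.1. Suppose that*

$$
m\ge32\,\Lambda L\qquad\text{and}\qquad m\ge32\min\{\Gamma,\Xi\}\,L^2. \tag{4}
$$

*Then, with probability at least $1-\varepsilon$, the following holds. For all $\eta\ge0$ and all $y$ with $\|y-Ax\|_2\le\eta$, every minimizer $x^\sharp$ of (qBP) satisfies*

$$
\|x-x^\sharp\|_2\le(3+120\sqrt s)\,\eta+80\,\|x_{S^c}\|_1. \tag{5}
$$

*In particular, if $x$ is supported on $S$ and $y=Ax$, then $x$ is the unique minimizer of (BP).*

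The proof is in Appendix A.1.

### 3.2 Oracle-type bounds for the number of measurements

**Corollary 3.2.** *Each of the following conditions implies (4), and hence the conclusion of Theorem 3.1:*

- *(i) $m\ge32\,\Theta L^2$;*
- *(ii) $s<n$ and $m\ge16\,\Lambda_+\ln^2(6n/\varepsilon)$;*
- *(iii) $\Lambda\ge\Gamma$ and $m\ge32\,\Lambda L^2$;*
- *(iv) $\Lambda\ge\Gamma L$ and $m\ge32\,\Lambda L$.*

*The same holds when $\Theta,\Lambda_+,\Lambda,\Gamma$ denote any upper bounds for the quantities in Definition 2.2.*

The proof is in Appendix A.2. The corollary contains the five recovery theorems of [ABB21]:

- Part (i) gives Theorems 3.3 and 3.6, whose constants are $82$ and $889$.
- Part (ii) gives Theorem 3.8. Its noiseless condition is $m\ge19\,\Lambda_+\ln(6(s+1)(n-s)/\varepsilon)\ln(6n/\varepsilon)$, and $(s+1)(n-s)\ge n$.
- Part (iii) gives Theorem 3.9.
- Part (iv) gives Theorem 3.10, which is (1). Its noiseless conditions are $\Lambda\ge50\,\Gamma L$ and $m\ge100\,\Lambda L$.

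The restriction $s\le n/2$ in the last two theorems is not needed. The estimate (5) also covers the stability statements for (qBP) in Remarks 3.7 and 3.11 of that paper.

**Remark 3.3 (Deterministic measurements).** Suppose that $A$ also contains a deterministic block $D$, and that the whole matrix is isotropic. Then Theorem 3.1 holds with $m$ and the coherences computed from the random blocks alone. Indeed, (4) is a smallness condition on the normalized blocks $B_\ell/\sqrt m$, and the events in the proof depend on $A$ only through $A^*A$. We may therefore replace $D$ by $N$ copies of $D/\sqrt N$, with $N$ large.

## 4 Conclusions

The local recovery guarantees of [ABB21] follow from one condition, (4), and three elementary exponential moment bounds. The first half of (4) is the oracle's own requirement, with $n$ in place of $s$ in the logarithm. The second half controls the columns outside the support, and the oracle rate is attained whenever the first half dominates. As in [ABB21], the result assumes random signs and has a factor $\sqrt s$ in front of the noise level.

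## Appendix A. Proof of the main results

### A.1 Proof of Theorem 3.1

**Step 1: A good event.** By Lemmas B.1 and B.2, outside an event of probability at most $se^{-L}+(n-s)e^{-L}=\varepsilon/3$,

$$
A_S^*A_S\succeq\tfrac34\,\mathrm{Id}
\qquad\text{and}\qquad
\|A_S^*Ae_j\|_2\le\frac1{2\sqrt L}\quad(j\in S^c).
$$

Condition on such an $A$. The vectors $w_j=A_S^\dagger Ae_j$, $j\in S^c$, then satisfy $\|w_j\|_2\le 2/(3\sqrt L)<1$. Since $(19/20)^2\cdot 9/8>1$, Lemma B.3 shows that

$$
|\sigma^*w_j|\le\tfrac{19}{20}\qquad(j\in S^c),
$$

except with conditional probability at most $2ne^{-L}=2\varepsilon/3$. Assume from now on that all these bounds hold.

**Step 2: The error.** Let $h=x^\sharp-x$. Both $x$ and $x^\sharp$ are feasible, so $\|Ah\|_2\le2\eta$. Applying $A_S^\dagger$ to $Ah$ gives

$$
h_S=A_S^\dagger Ah-\sum_{j\in S^c}h_jw_j,
\qquad
\|A_S^\dagger Ah\|_2\le\sqrt{4/3}\cdot2\eta\le3\eta. \tag{6}
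$$

By minimality of $x^\sharp$,

$$
\|x\|_1\ge\|x+h\|_1\ge\|x_S\|_1+\operatorname{Re}(\sigma^*h_S)+\|h_{S^c}\|_1-\|x_{S^c}\|_1.
$$

Together with (6) and $\|\sigma\|_2=\sqrt s$, this yields

$$
\|h_{S^c}\|_1\le2\|x_{S^c}\|_1+|\sigma^*h_S|
\le2\|x_{S^c}\|_1+3\sqrt s\,\eta+\tfrac{19}{20}\|h_{S^c}\|_1.
$$

Hence $\|h_{S^c}\|_1\le40\|x_{S^c}\|_1+60\sqrt s\,\eta$. Finally, (6) gives $\|h\|_2\le3\eta+2\|h_{S^c}\|_1$, which proves (5). ∎

### A.2 Proof of Corollary 3.2

Parts (iii) and (iv) are immediate.

For (i), the largest eigenvalue of $B_{\ell,S}^*B_{\ell,S}$ is at most its largest absolute row sum, so $\Lambda\le\Theta$. The vector $B_{\ell,S}^*B_\ell e_j$ is the adjoint of a row of $B_\ell^*B_{\ell,S}$, so $\Xi\le\Theta$.

For (ii), let $j\in S^c$. The Gram matrix $G$ of $B_{\ell,S\cup\{j\}}$ has spectrum in $[0,\Lambda_+]$, so $G-\frac12\Lambda_+\mathrm{Id}$ has norm at most $\Lambda_+/2$. The vector $B_{\ell,S}^*B_\ell e_j$ is part of a column of this last matrix, so $\Xi\le\Lambda_+/2$. It remains to note that $\Lambda\le\Lambda_+$ and $(L+\ln2)^2\ge\max\{L^2,2L\}$. ∎

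## Appendix B. Auxiliary lemmas

The first lemma controls the columns in $S$.

**Lemma B.1.** *If $m\ge32\,\Lambda L$, then $\mathbb P\big(\lambda_{\min}(A_S^*A_S)<3/4\big)\le se^{-L}$.*

*Proof.* Let $H$ be Hermitian and $0\preceq X\preceq\frac14\mathrm{Id}$. Put $M=H-tX$ and

$$
f(t)=-\frac{d}{dt}\operatorname{tr}e^{M}=\operatorname{tr}(Xe^{M}).
$$

Recall that $\frac{d}{dt}e^M=-\int_0^1e^{rM}Xe^{(1-r)M}\,dr$. At a fixed $t$, write $X$ in an orthonormal eigenbasis of $M$, with eigenvalues $\lambda_i$. Convexity of the scalar exponential and $X^2\preceq X/4$ give

$$
\begin{aligned}
0\le-f'(t)&=\sum_{i,k}|X_{ik}|^2\int_0^1e^{r\lambda_i+(1-r)\lambda_k}\,dr\\
&\le\sum_{i,k}|X_{ik}|^2\,\frac{e^{\lambda_i}+e^{\lambda_k}}2
=\operatorname{tr}(X^2e^M)\le\frac{f(t)}4.
\end{aligned}
$$

Thus $(1-t/4)f(0)\le f(t)\le f(0)$ for $t\ge0$. Integrating over $[0,1]$,

$$
\tfrac78\operatorname{tr}(Xe^H)\le\operatorname{tr}e^H-\operatorname{tr}e^{H-X}\le\operatorname{tr}(Xe^H). \tag{7}
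$$

Now let $X$ be random. The left inequality for $X$, followed by the right inequality for $\frac78\mathbb EX$, gives

$$
\mathbb E\operatorname{tr}e^{H-X}
\le\operatorname{tr}e^H-\tfrac78\operatorname{tr}\big((\mathbb EX)e^H\big)
\le\operatorname{tr}e^{H-\frac78\mathbb EX}. \tag{8}
$$

The matrices $X_\ell=\frac{8L}mB_{\ell,S}^*B_{\ell,S}$ are independent, lie between $0$ and $\frac14\mathrm{Id}$, and satisfy $\sum_\ell\mathbb EX_\ell=8L\,\mathrm{Id}$. Apply (8) to each in turn, conditionally on the others:

$$
\mathbb E\operatorname{tr}e^{-8LA_S^*A_S}
=\mathbb E\operatorname{tr}e^{-\sum_\ell X_\ell}
\le\operatorname{tr}e^{-\frac78\sum_\ell\mathbb EX_\ell}=se^{-7L}.
$$

If $\lambda_{\min}(A_S^*A_S)<3/4$, the trace on the left exceeds $e^{-6L}$. Markov's inequality finishes the proof. ∎

The second lemma controls the columns outside $S$. Step 2 of its proof follows [CG18].

**Lemma B.2.** *Under (4), every $j\in S^c$ satisfies $\mathbb P\big(\|A_S^*Ae_j\|_2>1/(2\sqrt L)\big)\le e^{-L}$.*

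*Proof.* Identify $\mathbb C^s$ with $\mathbb R^{2s}$, with inner product $u\cdot v=\operatorname{Re}(u^*v)$. Set

$$
Y_\ell=\frac{8L^{3/2}}mB_{\ell,S}^*B_\ell e_j,
\qquad
Z=\sum_\ell Y_\ell=8L^{3/2}A_S^*Ae_j.
$$

Isotropy gives $\mathbb EZ=0$. The event in the statement is $\{\|Z\|_2>4L\}$, so by Markov's inequality it suffices to prove $\mathbb Ee^{\|Z\|_2}\le e^{3L}$.

**Step 1: Size of the summands.** We claim that, for every unit vector $u$,

$$
\|Y_\ell\|_2\le\tfrac14,
\qquad
\sum_\ell\mathbb E\|Y_\ell\|_2^2\le2L^2,
\qquad
\sum_\ell\mathbb E(u\cdot Y_\ell)^2\le2L. \tag{9}
$$

The first bound follows from $m\ge32\,\Xi L^{3/2}$. If $\Xi\le\Gamma$, this holds by (4) and $L>1$. Otherwise, take the geometric mean of the two conditions in (4) and use $\Xi\le\sqrt{\Lambda\Gamma}$.

For the other two, put $a_\ell=B_{\ell,S}u$ and $b_\ell=B_\ell e_j$. Since $|a_\ell^*b_\ell|$ is at most both $\Xi$ and $\|a_\ell\|_2\|b_\ell\|_2$, we have

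$$
\|B_{\ell,S}^*b_\ell\|_2^2\le\Lambda\|b_\ell\|_2^2,
\qquad
|a_\ell^*b_\ell|^2\le\min\Big\{\Gamma\|a_\ell\|_2^2,\ \Xi\,\frac{\|a_\ell\|_2^2+\|b_\ell\|_2^2}2\Big\}.
$$

By isotropy, $\sum_\ell\mathbb E\|a_\ell\|_2^2=\sum_\ell\mathbb E\|b_\ell\|_2^2=m$. The two sums in (9) are therefore at most $64L^3\Lambda/m$ and $64L^3\min\{\Gamma,\Xi\}/m$. The claim follows from (4).

**Step 2: A Gaussian shift.** Define the deterministic function $\Phi(v)=\sum_\ell\mathbb E(e^{v\cdot Y_\ell}-1)$. Independence and the inequality $a\le e^{a-1}$ give

$$
\mathbb Ee^{v\cdot Z-\Phi(v)}\le1\qquad\text{for every }v. \tag{10}
$$

Let $g$ be an independent Gaussian vector with density proportional to $e^{-L\|g\|_2^2}$, so that $\mathbb E_ge^{g\cdot v}=e^{\|v\|_2^2/(4L)}$. Fix a unit vector $u$, and write

$$
p_\ell=u\cdot Y_\ell,\qquad q_\ell=\|Y_\ell\|_2^2/(4L).
$$

By (9), $e^{|p_\ell|+q_\ell}\le e^{1/4+1/64}<4/3$. Taylor's formula then gives

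$$
e^{p_\ell+q_\ell}\le e^{p_\ell}+\tfrac43q_\ell\le1+p_\ell+\tfrac43\big(\tfrac12p_\ell^2+q_\ell\big).
$$

Using $\sum_\ell\mathbb Ep_\ell=0$ and (9), we obtain

$$
\mathbb E_g\Phi(u+g)=\sum_\ell\mathbb E\big(e^{p_\ell+q_\ell}-1\big)\le\tfrac43\big(L+\tfrac L2\big)=2L. \tag{11}
$$

Given any deterministic $z$, choose a unit vector $u$ with $u\cdot z=\|z\|_2$. Translate the Gaussian integral by $u$, then apply Jensen's inequality and (11):

$$
\begin{aligned}
\mathbb E_ge^{g\cdot z-\Phi(g)}
&=\mathbb E_g\exp\big((u+g)\cdot z-\Phi(u+g)-2L\,u\cdot g-L\big)\\
&\ge\exp\big(\|z\|_2-3L\big).
\end{aligned}
$$

This holds for all $z$, so we may substitute $z=Z$. Exchanging the two expectations and using (10),

$$
\mathbb Ee^{\|Z\|_2-3L}\le\mathbb E_g\,\mathbb Ee^{g\cdot Z-\Phi(g)}\le1. \qquad ∎
$$

The last lemma is Hoeffding's inequality for complex coefficients. For completeness we prove it with the hyperbolic cosine, in the manner of [Pin94].

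**Lemma B.3.** *Let $\sigma$ be a Rademacher or Steinhaus sequence, let $\alpha,t>0$, and let $w\in\mathbb C^s$ satisfy $\|w\|_2\le\alpha$. Then $\mathbb P(|\sigma^*w|>t)\le2e^{-t^2/(2\alpha^2)}$.*

*Proof.* For $a,b\in\mathbb C$, the two numbers $|a\pm b|^2$ lie between the two numbers $(|a|\pm|b|)^2$ and have the same sum. The function $\cosh\sqrt r=\sum_k r^k/(2k)!$ is convex on $[0,\infty)$, so

$$
\tfrac12\big(\cosh|a+b|+\cosh|a-b|\big)\le\cosh|a|\,\cosh|b|.
$$

The signs are independent, symmetric and of modulus one. Averaging over them one at a time gives, for $\lambda>0$,

$$
\tfrac12\,\mathbb Ee^{\lambda|\sigma^*w|}\le\mathbb E\cosh(\lambda|\sigma^*w|)\le\prod_i\cosh(\lambda|w_i|)\le e^{\lambda^2\alpha^2/2}.
$$

Apply Markov's inequality with $\lambda=t/\alpha^2$. ∎

## References

[ABB21] B. Adcock, C. Boyer and S. Brugiapaglia. On oracle-type local recovery guarantees in compressed sensing. *Inf. Inference*, 10, 2021. Statement numbers refer to arXiv:1806.03789.

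[AW02] R. Ahlswede and A. Winter. Strong converse for identification via quantum channels. *IEEE Trans. Inform. Theory*, 48, 2002.

[BBW19] C. Boyer, J. Bigot and P. Weiss. Compressed sensing with structured sparsity and structured acquisition. *Appl. Comput. Harmon. Anal.*, 46, 2019.

[CG18] O. Catoni and I. Giulini. Dimension-free PAC-Bayesian bounds for the estimation of the mean of a random vector. arXiv:1802.04308, 2018.

[CR07] E. Candès and J. Romberg. Sparsity and incoherence in compressive sampling. *Inverse Problems*, 23, 2007.

[FR13] S. Foucart and H. Rauhut. *A Mathematical Introduction to Compressive Sensing*. Birkhäuser, 2013.

[Fuc04] J.-J. Fuchs. On sparse representations in arbitrary redundant bases. *IEEE Trans. Inform. Theory*, 50, 2004.

[MJC+14] L. Mackey, M. I. Jordan, R. Y. Chen, B. Farrell and J. A. Tropp. Matrix concentration inequalities via the method of exchangeable pairs. *Ann. Probab.*, 42, 2014.

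[Oli10] R. I. Oliveira. Sums of random Hermitian matrices and an inequality by Rudelson. *Electron. Commun. Probab.*, 15, 2010.

[Pin94] I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.*, 22, 1994.

[Rue22] S. Ruetz. Adapted variable density subsampling for compressed sensing. arXiv:2206.13796, 2022.

[Tro08] J. A. Tropp. On the conditioning of random subdictionaries. *Appl. Comput. Harmon. Anal.*, 25, 2008.

[Tro12] J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.*, 12, 2012.
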